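\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{{\bf k}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tp}{\operatorname{top}}

\title{A short proof of the bound for Furstenberg schemes over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Ellenberg--Erman lower bound for the length of a $0$-dimensional subscheme of $\A^n/\F_q$ that has a rich $k$-plane in every direction. The proof is one dimension count for an explicit family of planes. It uses no degeneration, no multiplicities and no induction on dimension.
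\end{abstract}

\maketitle

\section{Introduction}

The finite field {\em Kakeya problem}, posed by Wolff~\cite{wolff} and solved by Dvir~\cite{dvir}, asks how small a subset of $\F_q^n$ can be if it contains a line in each direction. Replacing lines by $k$-planes, and asking for only part of each plane, leads to the following question.

\begin{question}[$k$-plane Furstenberg problem]\label{q:main}
Suppose that every $k$-dimensional subspace of $\F_q^n$ has a translate containing at least $q^c$ points of a set $S$. How small can $S$ be?
\end{question}

For $k=1$, Dvir's argument gives a lower bound of order $q^{cn}$. Ellenberg, Oberlin and Tao~\cite{eot} treated the case $c=k$. Ellenberg and Erman~\cite{ee} obtained a bound of order $q^{cn/k}$ for all $k$ and $c$. In fact they allowed $S$ to be any $0$-dimensional subscheme of affine space, with $|S|$ denoting the dimension of its coordinate ring. Our purpose is to give a simple proof of their main theorem~\cite[Theorem 1.5]{ee} in this full generality.

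\begin{thm}[Ellenberg--Erman]\label{th:main}
Let $1\leq k<n$ and $0\leq c\leq k$, and let $S\subset\A^n/\F_q$ be a $0$-dimensional subscheme. If every $\F_q$-rational $k$-plane has a translate $V$ with $|S\cap V|\geq q^c$, then
\[
|S|>C\,q^{cn/k},\qquad\text{where } C=\tfrac12(2n)^{k-n}.
\]
\end{thm}

The original proof degenerates $S$ to a scheme supported at the origin, reduces to hyperplanes by induction, and describes the rich hyperplanes by an ideal of minors. There are then two cases. If the ideal is zero, one degenerates again, to a Borel-fixed ideal, and proves a combinatorial inequality for its standard monomials. If it is nonzero, one applies a theorem of Hochster and Huneke on symbolic powers.

Dhar, Dvir and Lund have simplified this in two ways. In~\cite{ddl1} they keep the same strategy but remove the language of schemes, and they replace the Hochster--Huneke theorem by the Schwartz--Zippel lemma with multiplicities. This is the simplest earlier proof of Theorem~\ref{th:main} that we know. It still needs both degenerations, the induction, the minors and the analysis of Borel-fixed sets. In~\cite{ddl2} they give a different and much shorter proof for subsets of $\F_q^n$, by min-entropy and the method of multiplicities. That proof is specific to sets: as noted in~\cite{ddl1}, the bound $2^{-n}q^{cn/k}$ which it yields is false for schemes.

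We deduce Theorem~\ref{th:main} from an inequality of inclusion--exclusion type, valid over any field $\kk$. For $a\in\kk$, put
\[
\ell_a=x_1+ax_2+\dots+a^{n-1}x_n.
\]

\begin{thm}\label{th:sum}
Let $1\leq k<n$ and $r=n-k$, and let $T\subseteq\kk$ be a finite set with $t\geq n$ elements. For each $r$-element subset $B\subset T$, let $V_B$ be any translate of the $k$-plane $\{\ell_b=0 \text{ for all } b\in B\}$. Then every $0$-dimensional subscheme $S\subset\A^n/\kk$ satisfies
\[
\sum_B|S\cap V_B|\ \leq\ \binom{n-1}{r}|S|+\binom tr\binom{t-r}{k}.
\]
\end{thm}

In other words, once we discount roughly $t^k$ from each of these roughly $t^{n-k}$ planes, they cover $S$ only a bounded number of times. Theorem~\ref{th:main} follows on taking $t$ close to $\frac12q^{c/k}$. The hypothesis $c\leq k$ is used only to ensure that $\F_q$ has $t$ elements.

\begin{remark}
Several ingredients are classical. Products of linear forms in general position are the basis of Chung--Yao interpolation~\cite{cy}, which has also been studied for data on flats~\cite{bdr}. When the $V_B$ all pass through the origin, they form a star configuration~\cite{ghm}. The principle that terms of top degree see only the direction of a plane underlies both~\cite{dvir} and~\cite{ee}. What we believe to be new is Theorem~\ref{th:sum}, together with its proof by counting generators of a module.
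\end{remark}

\begin{remark}
We have not optimized $C$, and the constant in~\cite{ddl1} is better when $n$ is large and $k$ is close to $n$. On the other hand, when the field is large enough, a small refinement of our argument shows that fat points are exactly extremal (Corollary~\ref{co:sharp}).
\end{remark}

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:sketch} explains the idea. The complete proofs of Theorems~\ref{th:sum} and~\ref{th:main} occupy Sections~\ref{sec:module}--\ref{sec:main}. The rest of the paper is not needed for them. Section~\ref{sec:sharp} finds the best error term in Theorem~\ref{th:sum}, Section~\ref{sec:dichotomy} recovers the auxiliary dichotomy of~\cite{ee}, and Section~\ref{sec:examples} gives examples.

\section{Notation and Background}\label{sec:notation}

Let $R=\kk[x_1,\dots,x_n]$. Dimensions and spans are taken over $\kk$. A $0$-dimensional subscheme $S\subset\A^n$ is given by an ideal $I_S\subseteq R$ of finite codimension. If $V$ is a plane with ideal $I_V$, then
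\[
|S|=\dim R/I_S,\qquad |S\cap V|=\dim R/(I_S+I_V).
\]
When $S$ is a finite subset of $\kk^n$, these are the usual cardinalities. We call $V$ {\em $m$-rich} for $S$ if $|S\cap V|\geq m$.

We use two standard facts. First, any $n$ distinct forms $\ell_a$ are a basis of the space of linear forms, by the Vandermonde determinant. Second, the polynomials of degree at most $d$ in $k$ variables form a space of dimension $\binom{d+k}{k}$, as do the forms of degree $d$ in $k+1$ variables.

The symbols $r,T,t,V_B$ are as in Theorem~\ref{th:sum}, and $B,B'$ always denote $r$-element subsets of $T$. We write
\[
d=t-n\geq0,\qquad \ell_U=\prod_{a\in U}\ell_a\quad(U\subseteq T),\qquad P_B(z)=\prod_{b\in B}(z-b).
\]
Empty products equal $1$.

\section{Sketch of the proof}\label{sec:sketch}

Consider first $t$ lines $V_1,\dots,V_t$ in the plane, with distinct directions. For a set $S$, inclusion--exclusion gives $\sum|S\cap V_i|\leq|S|+\binom t2$. The algebraic reason is that the restriction map $R\to\bigoplus R/I_{V_i}$ has a cokernel of dimension at most $\binom t2$. This reason applies equally well to schemes, because reducing modulo $I_S$ can only shrink the cokernel.

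When $k>1$ the planes may meet along lines, and then the cokernel of the restriction map has infinite dimension. The remedy is to use several copies of $R$. A nonzero vector is killed by at most $n-1$ of the forms $\ell_a$, so a line lies in at most $\binom{n-1}{r}$ of the planes $V_B$. This suggests that $\binom{n-1}{r}$ elements should generate $\bigoplus R/I_{V_B}$ apart from terms of low degree. We now write down such elements.

\section{The module $M$}\label{sec:module}

Let
\[
M=\bigoplus_B R/I_{V_B},
\]
and let $e_B\in M$ be the element $1$ of the summand indexed by $B$. The only property of $V_B$ that matters is that
\begin{equation}\label{eq:const}
\ell_b\,e_B\ \text{ is a scalar multiple of } e_B \text{ for each } b\in B.
\end{equation}

Let $E\subseteq M$ be the span of the elements $\ell_Ue_B$ with $U\subseteq T\setminus B$ and $|U|\leq d$. Each summand of $M$ is a polynomial ring in $k$ variables, and these elements have degree at most $d$. Since $d+k=t-r$, we have
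\begin{equation}\label{eq:dimE}
\dim E\leq\binom tr\binom{t-r}{k}.
\end{equation}

For each monomial $\mu$ of degree $k-1$ in $r+1$ variables, let $\mu(P_B)\in\kk$ be its value at the $r+1$ coefficients of $P_B$, and put
\[
w_\mu=\sum_B\mu(P_B)\,e_B.
\]
There are $\binom{n-1}{r}$ such monomials. Let $L\subseteq M$ be the $R$-submodule generated by the $w_\mu$.

\begin{lemma}\label{le:key}
$M=L+E$.
\end{lemma}

\begin{proof}
{\em Step 1: if $U\subseteq T\setminus B$ and $|U|=d+1$, then $\ell_Ue_B\in L+E$.}

The set $D=T\setminus(B\cup U)$ has $k-1$ elements. Hence $\prod_{a\in D}P(a)$ is a form of degree $k-1$ in the coefficients of a polynomial $P$ of degree $r$, and so
\[
v=\sum_{B'}\Big(\prod_{a\in D}P_{B'}(a)\Big)e_{B'}
\]
is a $\kk$-linear combination of the $w_\mu$. Consider the terms of $\ell_Uv\in L$. Every $B'\neq B$ meets $D$ or $U$. If $B'$ meets $D$, its coefficient is zero. If $B'$ meets $U$, then by~\eqref{eq:const} the element $\ell_Ue_{B'}$ is a scalar multiple of $\ell_{U\setminus B'}\,e_{B'}\in E$. The one remaining term is $\ell_Ue_B$ times a scalar, and this scalar is nonzero because $B\cap D=\emptyset$. Thus $\ell_Ue_B\in L+E$.

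\smallskip
{\em Step 2: $x_iE\subseteq L+E$ for each $i$.}

Let $U\subseteq T\setminus B$ with $|U|\leq d$. Then $|T\setminus U|\geq n$, so $x_i$ is a linear combination of the forms $\ell_a$ with $a\in T\setminus U$. If $a\in B$, then $\ell_a\ell_Ue_B\in E$ by~\eqref{eq:const}. If $a\notin B$, then $\ell_a\ell_Ue_B=\ell_{U\cup\{a\}}e_B$ lies in $E$ when $|U|<d$, and in $L+E$ by Step 1 when $|U|=d$. Thus $x_i\ell_Ue_B\in L+E$.

\smallskip
By Step 2, $L+E$ is an $R$-submodule of $M$. It contains every $e_B=\ell_\emptyset e_B$, so it equals $M$.
\end{proof}

\section{Proof of Theorem~\ref{th:sum}}\label{sec:sum}

\begin{proof}[Proof of Theorem~\ref{th:sum}]
The space $M/I_SM=\bigoplus_BR/(I_S+I_{V_B})$ has dimension $\sum_B|S\cap V_B|$. By Lemma~\ref{le:key}, it is the sum of the images of $L$ and $E$. The image of $L$ is an $R/I_S$-module with $\binom{n-1}{r}$ generators, so its dimension is at most $\binom{n-1}{r}|S|$. The dimension of the image of $E$ is bounded by~\eqref{eq:dimE}.
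\end{proof}

\section{Proof of the $k$-plane Furstenberg bound}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $m=q^c$, $s=m^{1/k}\leq q$ and $t=\lceil s/2\rceil$. We must show that $|S|>\frac m2\left(\frac{s}{2n}\right)^r$. If $t<n$, then $s<2n$, and the trivial bound $|S|\geq m$ suffices.

Otherwise, choose $T\subseteq\F_q$ with $t$ elements, and choose each $V_B$ to be $m$-rich. (If these translates are defined only over an extension of $\F_q$, we work over that extension, which changes no lengths.) We have
\[
\binom{t-r}{k}\leq(t-1)^k<\Big(\frac s2\Big)^k\leq\frac m2.
\]
Theorem~\ref{th:sum} and the inequality $t\geq n$ now give
\[
\binom{n-1}{r}|S|\ >\ \frac m2\binom tr\ \geq\ \frac m2\Big(\frac tn\Big)^r\binom nr\ \geq\ \frac m2\Big(\frac s{2n}\Big)^r\binom{n-1}{r}.\qedhere
\]
\end{proof}

\begin{remark}\label{re:anyfield}
The same proof works over any field with at least $m^{1/k}$ elements, where $m\geq1$: if $S$ has an $m$-rich $k$-plane in every rational direction, then $|S|>Cm^{n/k}$.
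\end{remark}

\section{A sharp form of Theorem~\ref{th:sum}}\label{sec:sharp}

The proof in Section~\ref{sec:sum} counts $L\cap E$ twice. Correcting for this gives the best possible error term.

\begin{prop}\label{pr:sharp}
Under the hypotheses of Theorem~\ref{th:sum},
\[
\sum_B|S\cap V_B|\leq\binom{n-1}{k-1}|S|+\binom{n-1}{k}\binom tn.
\]
\end{prop}

\begin{proof}
Put $h=\binom{n-1}{r}=\binom{n-1}{k-1}$, and let $\Psi\colon R^h\to M$ send the standard basis to the $w_\mu$. As in Section~\ref{sec:sum}, the left side is at most $h|S|+\dim M/L$. Write $R_j$ for the forms of degree $j$, write $R_{\leq j}$ for the polynomials of degree at most $j$, and put $M_{\leq j}=\sum_BR_{\leq j}\,e_B$.

The expansion of $x_i$ in Step 2 of Lemma~\ref{le:key} shows, by induction on $j\leq d+1$, that $M_{\leq j}$ is spanned by the $\ell_Ue_B$ with $U\subseteq T\setminus B$ and $|U|\leq j$. Hence $E=M_{\leq d}$, and Step 1 shows that the map
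\[
R_{d+1}^h\longrightarrow M_{\leq d+1}/M_{\leq d}
\]
induced by $\Psi$ is surjective. Its source and target have the same dimension, namely $h\binom{t}{n-1}=\binom tr\binom{t-r}{k-1}$, so it is injective. Thus $\ker\Psi$ has no element of degree exactly $d+1$. Multiplying by powers of $x_1$, we see that it has no nonzero element of smaller degree either. Therefore $\dim(L\cap E)\geq\dim R_{\leq d}^h=h\binom tn$. Since $\binom tr\binom{t-r}{k}=\binom nk\binom tn$, we conclude that
\[
\dim M/L=\dim E-\dim(L\cap E)\leq\left(\binom nk-h\right)\binom tn=\binom{n-1}{k}\binom tn.\qedhere
\]
\end{proof}

\begin{cor}\label{co:sharp}
Let $d\geq0$, and suppose that $\kk$ has at least $d+n$ elements. If $S$ has a $\binom{d+k}{k}$-rich $k$-plane in every $\kk$-rational direction, then $|S|\geq\binom{d+n}{n}$.
\end{cor}

\begin{proof}
Take $t=d+n$ and choose the $V_B$ rich. The left side of Proposition~\ref{pr:sharp} is then at least $\binom nk\binom tn$, which forces $|S|\geq\binom tn$.
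\end{proof}

The same conclusion appears in~\cite[Proposition 5.1]{ee} under the stronger hypothesis that every direction over the algebraic closure is rich.

\section{Relation with the Ellenberg--Erman dichotomy}\label{sec:dichotomy}

Ellenberg and Erman derive Theorem~\ref{th:main} from a dichotomy for the set of rich directions~\cite[Theorem 1.7]{ee}. We did not need it, but it too has an elementary proof. We use their dilation and their matrix $\Phi$, with a dimension count in place of symbolic powers.

For an ideal $J\subseteq R$, let $\tp(J)$ be the ideal spanned by the top-degree forms of the elements of $J$. Then $R/\tp(J)$ is the associated graded ring of $R/J$ for the degree filtration, so the two have the same dimension. The {\em dilation} $S_0$ of $S$ is defined by $\tp(I_S)$, and $|S_0|=|S|$. If $V_0$ is the translate of $V$ through the origin, then $I_{S_0}+I_{V_0}\subseteq\tp(I_S+I_V)$, and so $|S_0\cap V_0|\geq|S\cap V|$.

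\begin{prop}[Ellenberg--Erman]\label{pr:dichotomy}
Let $S\subset\A^n/\kk$ be $0$-dimensional, let $m\geq1$, and put $g=k(n-k)$. Then at least one of the following holds.
\begin{enumerate}
\item Every $k$-plane through the origin over $\overline\kk$ is $m$-rich for $S_0$, and $|S|>Cm^{n/k}$.
\item There is a form of degree at most $(g+1)|S|/m$ in the Pl\"ucker coordinates, not identically zero on $\Gr(k,n)$, that vanishes at every $\kk$-rational direction in which $S$ has a $2m$-rich $k$-plane.
\end{enumerate}
\end{prop}

\begin{proof}
The first assertion of (1) implies the second, by Remark~\ref{re:anyfield} applied to $S_0$ over $\overline\kk$. So suppose that it fails. Then $|S_0\cap V_0|<m$ on a dense open subset of the Grassmannian, by semicontinuity of rank. Put $N=|S|$. We may assume that $N\geq2m$, since otherwise no plane is $2m$-rich.

Consider the chart $\A^g\subset\Gr(k,n)$ of planes $V_y=\{x_{k+i}=\sum_{j\leq k}y_{ij}x_j,\ 1\leq i\leq r\}$. Multiplication by these $r$ equations defines a linear map $\Phi(y)\colon(R/I_{S_0})^r\to R/I_{S_0}$ of rank $N-|S_0\cap V_y|$, whose matrix entries have degree at most $1$ in $y$. Its generic rank $\rho$ satisfies $N-m<\rho\leq N$. Choose a $\rho\times\rho$ submatrix $G$ with $\det G\neq0$ in $\kk[y]$. Let $\Sigma\subseteq\kk^g$ be the set of directions in the chart in which $S$ has a $2m$-rich plane. For $y\in\Sigma$ we have $\dim\coker G(y)\geq\rho-(N-2m)>m$.

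Let $e=\lfloor gN/m\rfloor$, and let $Q_j\subset\kk[y]$ be the space of polynomials of degree at most $j$. Suppose that no nonzero element of $Q_e$ vanishes on $\Sigma$. Then evaluation $Q_e\to\kk^Y$ is an isomorphism for some $Y\subseteq\Sigma$. The resulting map $Q_e^\rho\to\bigoplus_{y\in Y}\coker G(y)$ is surjective. It kills $G\,Q_{e-1}^\rho$, which has dimension $\rho\dim Q_{e-1}$ because $\det G\neq0$. Hence
\[
m\dim Q_e\leq\rho\,(\dim Q_e-\dim Q_{e-1})\leq\frac{gN}{e+g}\dim Q_e,
\]
contrary to the choice of $e$.

So some nonzero $f\in Q_e$ vanishes on $\Sigma$. The chart is the locus where one Pl\"ucker coordinate $p_0$ is nonzero, and each $y_{ij}$ equals $\pm p/p_0$ for another Pl\"ucker coordinate $p$. Thus $p_0^{e+1}f$ is a form of degree $e+1\leq(g+1)N/m$ that vanishes on $\Sigma$ and outside the chart, but not on all of $\Gr(k,n)$.
\end{proof}

\section{Examples}\label{sec:examples}

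\begin{example}
Let $S$ be the fat point defined by $(x_1,\dots,x_n)^{d+1}$. Then $|S|=\binom{d+n}{n}$, and $|S\cap V|=\binom{d+k}{k}$ for each $k$-plane $V$ through the origin. So equality can hold in Proposition~\ref{pr:sharp} and in Corollary~\ref{co:sharp}. As observed in~\cite{ee}, these schemes also show that the exponent in Theorem~\ref{th:main} cannot be improved.
\end{example}

\begin{example}
Proposition~\ref{pr:sharp} is sharp even for sets. Identify $x\in\kk^n$ with the monic polynomial $z^n+x_nz^{n-1}+\dots+x_1$, whose value at $a$ is $a^n+\ell_a(x)$. Let $V_B$ consist of the multiples of $P_B$, and let $S$ consist of the polynomials with $n$ distinct roots in $T$; this is a Chung--Yao lattice. Then $|S|=\binom tn$ and each point of $S$ lies on exactly $\binom nk$ of the planes $V_B$, so equality holds.
\end{example}

\begin{example}
Let $k=1$ and $q\geq n$, and let $S\subseteq\F_q^n$ be a Kakeya set. Proposition~\ref{pr:sharp} with $T=\F_q$ gives
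\[
|S|\geq q\binom{q}{n-1}-(n-1)\binom qn=(1+o(1))\frac{q^n}{n!}\qquad(q\to\infty).
\]
This matches Dvir's bound to leading order, and it uses only $\binom{q}{n-1}$ of the lines in $S$.
\end{example}

\end{document}
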